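# Tensor-network Monte Carlo with a polynomial cost guarantee for the non-equilibrium steady state of long-range open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a tensor-network Monte Carlo algorithm for open chains of $N$ spins with power-law interactions $r^{-\alpha}$. We prove that it reproduces the density matrix at time $T$ to trace-norm error $\varepsilon$ at cost $\mathrm{poly}(N/\varepsilon)\,e^{O(T)}$. The steady state of a rapidly relaxing chain is therefore obtained in polynomial time. With spin decay of any fixed nonzero strength, this holds for every $\alpha>1$, whereas the best comparable guarantee treats closed chains with $\alpha>2$. For the dissipative quantum Ising model with $\alpha>3/2$, collective dephasing of arbitrary strength can be included.

## 1 Introduction

Trapped ions, Rydberg arrays and polar molecules share two features that make them hard to simulate. Their spins interact through power laws [1], and they are never isolated from their surroundings. Drive and loss bring such systems to a non-equilibrium steady state, whose computation is a basic test of any classical method.

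Tensor networks are the leading tool in one dimension. Hryniuk and Szymańska optimized a matrix product operator (MPO) by variational Monte Carlo and reached 100 spins for $\alpha=2,3,\infty$ [2]. They later extended this method, called VMPOMC, to dynamics and competing interactions with 200 spins [3]. It comes with no bound on the bond dimension or the number of iterations, and its output need not be positive. Under collective dephasing its accuracy deteriorated already for $N\le16$.

Quantum trajectories of matrix product states (MPS) give a positive output [4,5], but their truncation error is usually assessed after the run. Recent evidence that MPO evolution can sample steady states efficiently is empirical [6].

Rigorous results cover narrower settings. Short-range Lindbladians admit compact MPO propagators [7], and their local steady-state observables can be computed efficiently in one dimension under rapid mixing [8]. Summable long-range interactions can be treated up to a short constant time [9].

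For longer times the closest result is that of Kim et al. [10]. They proved that bond dimension $e^{O(T)}N^5/\varepsilon^4$ suffices to simulate closed chains with $\alpha>2$. The same threshold appears in dynamical area laws [11] and in the general sufficient condition for measurement-induced transitions [12]. Its origin is that the norm of the interaction across a cut diverges with $N$ for $\alpha\le2$.

Here we show that local dissipation lowers this threshold to $\alpha=1$. The record of quantum jumps reveals the magnetization of large blocks of spins. The revealed part of the interaction acts as a classical field and creates no entanglement, and we prove that the remainder is summable over all length scales. A truncation inequality then turns this bound on exact trajectories into a guarantee for the algorithm.

Section 2 defines the models and Sec. 3 presents the method and its guarantee. Section 4 treats steady states and Sec. 5 discusses limitations. The longer proofs are in the appendices. All results are analytical.

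## 2 Basic concepts

We consider $N$ spins-$\frac12$ on an open chain or a ring, with lattice distance $d$. The state evolves from a product state $\psi_0$ under

$$
\mathcal L=\mathcal L_0+\gamma_c\mathcal D[S^z],\qquad 
\mathcal L_0\rho=-\mathrm i[H,\rho]+\sum_j\mathcal D[\Gamma_j]\rho . \tag{1}
$$

Here $\mathcal D[\Gamma]\rho=\Gamma\rho\Gamma^\dagger-\frac12\{\Gamma^\dagger\Gamma,\rho\}$, $S^z=\sum_i\sigma_i^z$, and

$$
H=H_{\rm loc}+\sum_\nu\sum_{i<i'}f_\nu\big(d(i,i')\big)\,a_i^\nu a_{i'}^\nu . \tag{2}
$$

The finitely many $a^\nu$ are Hermitian one-spin operators of norm at most one. For $r\ge1$ we require

$$
|f_\nu(r)|\le Jr^{-\alpha},\qquad |f_\nu'(r)|\le Jr^{-\alpha-1}.
$$

This includes Ising, XYZ and competing power laws. The terms of $H_{\rm loc}$ and the $\Gamma_j$ have bounded norm and act on at most $n\ge 2$ consecutive sites, with a bounded number of them per site. They need not be weak or translationally invariant.

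We call the couplings *monitored* if every site carries a copy of a one-spin jump operator $\Gamma$ such that

$$
a^\nu\in\mathrm{span}\{1,\Gamma,\Gamma^\dagger,\Gamma^\dagger\Gamma\}\quad\text{for all }\nu .
$$

This is the Lindblad span of quantum metrology [13]. For spin decay, $\Gamma=\sqrt{\gamma_-}\sigma^-$ with $\gamma_->0$, it contains every one-spin operator. Throughout, we assume one of three cases.

| Case | Exponent | Couplings | Collective dephasing |
|---|---|---|---|
| A | $\alpha>1$ | monitored | $\gamma_c=0$ |
| B | $\alpha>3/2$ | monitored, $a^\nu=\sigma^z$ | any $\gamma_c\ge0$ |
| C | $\alpha>2$ | any of the form (2) | any $\gamma_c\ge0$ |

In cases A and B we replace each copy of $\Gamma$ by the five jump operators $1$, $(\Gamma\pm1)/2$ and $(\Gamma\pm\mathrm i)/2$. This leaves $\mathcal L$ unchanged. The real span of their products $\Gamma_j^\dagger\Gamma_j$ contains $1$, $\Gamma^\dagger\Gamma$, $\Gamma+\Gamma^\dagger$ and $\mathrm i(\Gamma-\Gamma^\dagger)$. Hence there are real constants $u_j^\nu$ with

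$$
a_i^\nu=\sum_{j\text{ at }i}u^\nu_j\,\Gamma_j^\dagger\Gamma_j , \tag{3}
$$

where the sum runs over these five operators.

Let $H_{\rm eff}=H-\frac{\mathrm i}2\sum_j\Gamma_j^\dagger\Gamma_j$. A *record* $\omega$ lists jumps $j_1,\dots,j_r$ at times $t_1<\dots<t_r$. Its unnormalized trajectory is [4]

$$
\Psi_t(\omega)=e^{-\mathrm iH_{\rm eff}(t-t_r)}\Gamma_{j_r}\cdots\Gamma_{j_1}e^{-\mathrm iH_{\rm eff}t_1}\psi_0 .
$$

With $\int d\omega$ denoting summation over labels and integration over times, $\int d\omega\,|\Psi_t\rangle\langle\Psi_t|=e^{t\mathcal L_0}|\psi_0\rangle\langle\psi_0|$.

A *cut* separates sites $1,\dots,c$ from the rest. For a vector with Schmidt values $\lambda_1\ge\lambda_2\ge\cdots$ across the cut, put

$$
\|\phi\|_{\rm op}=\lambda_1,\qquad \|\phi\|_*=\sum_l\lambda_l .
$$

For a family $\Phi(\omega)$, each norm denotes its $L^2$ version, for example $\|\Phi\|_*^2=\int d\omega\,\|\Phi(\omega)\|_*^2$. Inner products are also integrated over $\omega$. Thus $|\langle E,\Phi\rangle|\le\|E\|_{\rm op}\|\Phi\|_*$.

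We fix $\delta\in(0,1)$. Constants $C$ may change from line to line and depend on $\delta$ and the local model parameters. They never depend on $N$, time, accuracy, bond dimension, $\gamma_c$, $\psi_0$ or the cut.

## 3 Method

We first bound the entanglement of exact trajectories, then specify the truncation, and finally combine the two.

### 3.1 Entanglement of monitored trajectories

**Theorem 1.** *For every cut, every $t\ge0$ and every square-integrable family $E$,*

$$
|\langle E,\Psi_t\rangle|\le e^{Ct}\,\|E\|^{\delta}\,\|E\|_{\rm op}^{1-\delta}. \tag{4}
$$

*In cases B and C, the same bound holds if arbitrary rotations $e^{-\mathrm i\vartheta S^z}$ are inserted at finitely many prescribed times.*

For $\delta=0$, Eq. (4) would say $\|\Psi_t\|_*\le e^{Ct}$. It is thus a slightly weakened form of linear growth of the Rényi-$\frac12$ entropy, at a rate independent of $N$.

The proof has four steps.

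1. Appendix A writes the interaction across the cut in terms of block magnetizations.
2. Appendix B adds a fictitious damping $\zeta U$, where $U$ measures the distance of these magnetizations from estimates based on the record. For $\operatorname{Re}\zeta\ge1$ the damping cancels the divergent part of the entanglement growth.
3. Appendix C constructs estimates so accurate that the norm grows only as $e^{Ct}$, even when the damping is reversed.
4. Appendix D interpolates to $\zeta=0$.

The estimates are used only in the proof.

It is known that sufficiently noisy interactions can be replaced exactly by measurement and feedback [14]. Theorem 1 needs no such replacement and no lower bound on the ratio of dissipation to coupling.

### 3.2 Truncation

A bound on exact trajectories need not hold for truncated ones. Kim et al. [10] avoid this difficulty by bounding the Schmidt sum of the truncated state itself. That route is not available here, since truncation can spoil the relation between the state and its record.

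Instead, let $\mathcal S_\chi$ keep the Schmidt vectors at a cut and replace the Schmidt values by

$$
\lambda_l\longmapsto\sqrt{\max\{\lambda_l^2-\lambda_{\chi+1}^2,\,0\}} . \tag{5}
$$

The result has Schmidt rank at most $\chi$. This shrinkage comes from Liberty's matrix sketching algorithm [15], and related thresholding is used for low-rank tensors in [16].

**Lemma 1.** *For every family $\Phi$, with $\mathcal S_\chi$ applied record by record,*

$$
\|\mathcal S_\chi\Phi-\Psi_t\|^2\le\|\Phi-\Psi_t\|^2+e^{2Ct}\chi^{\delta-1}. \tag{6}
$$

*Proof.* Put $E=\Phi-\mathcal S_\chi\Phi$ and

$$
\Delta=\|\Phi\|^2-\|\mathcal S_\chi\Phi\|^2=\int d\omega\sum_l\min(\lambda_l,\lambda_{\chi+1})^2 .
$$

The $l$-th coefficient of $E(\omega)$ in the Schmidt basis is at most $\min(\lambda_l,\lambda_{\chi+1})$. Hence $\|E\|^2\le\Delta$ and $\chi\|E\|_{\rm op}^2\le\Delta$. By Theorem 1, the squared distance changes by

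$$
-\Delta+2\operatorname{Re}\langle E,\Psi_t\rangle\le-\Delta+2e^{Ct}\chi^{(\delta-1)/2}\sqrt\Delta\le e^{2Ct}\chi^{\delta-1}.\qquad\square
$$

Squared errors therefore add, however entangled $\Phi$ is. Taking $\Phi=\Psi_t$ also shows that the mean Schmidt weight of an exact trajectory beyond rank $\chi$ is at most $e^{2Ct}\chi^{\delta-1}$, uniformly in $N$.

### 3.3 Summary

Divide $[0,T]$ into $N_t$ steps of length $\tau$. Choose $\Lambda=O(N)$ with $\Lambda\ge\|H\|+\sum_j\|\Gamma_j\|^2$, and set

$$
K_0=\frac{1-\mathrm i\tau H_{\rm eff}}{\sqrt{1+\tau^2\Lambda^2}},\qquad K_j=\frac{\sqrt\tau\,\Gamma_j}{\sqrt{1+\tau^2\Lambda^2}} .
$$

Then $\sum_{j\ge0}K_j^\dagger K_j=(1+\tau^2H_{\rm eff}^\dagger H_{\rm eff})/(1+\tau^2\Lambda^2)\le1$. One sample is produced from $\phi=\psi_0$ by repeating the following steps $N_t$ times.

1. Draw $j\ge0$ with probability $\|K_j\phi\|^2$, apply $K_j$ and normalize. With the remaining probability, abort.
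2. Apply $e^{-\mathrm i\vartheta S^z}$, with $\vartheta$ a centered Gaussian of variance $\gamma_c\tau$.
3. Sweep through the chain, applying $\mathcal S_\chi$ at each cut.
4. With probability $\|\phi\|^2$, normalize and continue. Otherwise abort.

An aborted run returns $\psi_0$. The map (5) can be realized by an operator on either side of its cut, so it raises no other Schmidt rank. After each sweep, $\phi$ is thus an MPS of bond dimension at most $\chi$.

**Theorem 2.** *Let $0<\varepsilon<1$ and take*

$$
N_t=\left\lceil \frac{C(1+\gamma_c)N^2(1+T)^2}{\varepsilon^2}\right\rceil,\qquad 
\chi=\left\lceil\left(\frac{CN_tN\,e^{CT}}{\varepsilon^2}\right)^{1/(1-\delta)}\right\rceil .
$$

*Then the density matrix $\hat\rho=\mathbb E|\phi\rangle\langle\phi|$ satisfies*

$$
\|\hat\rho-\rho(T)\|_1\le\varepsilon .
$$

*One sample costs $O(N_tN^4\chi^3)$ arithmetic operations, counting singular value decompositions at their usual cubic cost.*

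*Proof.* Fix the rotation angles. Exact evolution over one step is an isometry $V$ from vectors to families indexed by the records of that step.

Define a contraction $\tilde V$ into the same space. It acts as $K_0$ on the empty record, as $K_j/\sqrt\tau$ on a record with the single jump $j$, and as zero otherwise. Then

$$
\sqrt{1+\tau^2\Lambda^2}\;\tilde V^\dagger V=(1+\mathrm i\tau H_{\rm eff}^\dagger)e^{-\mathrm i\tau H_{\rm eff}}+\sum_j\int_0^\tau\! ds\,\Gamma_j^\dagger e^{-\mathrm i(\tau-s)H_{\rm eff}}\Gamma_je^{-\mathrm isH_{\rm eff}} .
$$

The first-order terms cancel and $\tau\Lambda\le1$, so $\tilde V^\dagger V=1+O(\tau^2\Lambda^2)$. For families of norm at most one, it follows that

$$
\|\tilde V\Phi-V\Psi\|^2\le\|\Phi-\Psi\|^2+C\tau^2N^2 .
$$

Let $\Phi$ result from applying $\tilde V$, the rotation and the sweep at every step, without normalization. Since $\mathcal S_\chi$ is homogeneous, $\int d\omega\,|\Phi\rangle\langle\Phi|$ is exactly the contribution of the runs that do not abort. Lemma 1 gives

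$$
\|\Phi-\Psi_T\|^2\le CN^2T^2/N_t+N_tNe^{2CT}\chi^{\delta-1}.
$$

The trace-norm difference of the two averaged states is at most $2\|\Phi-\Psi_T\|$. The abort probability obeys the same bound.

Averaging the exact trajectories over the angles gives $(e^{\tau\gamma_c\mathcal D[S^z]}e^{\tau\mathcal L_0})^{N_t}\rho(0)$. By the first-order product formula for contraction semigroups, this differs from $\rho(T)$ by at most

$$
\frac{\gamma_cT^2}{2N_t}\,\big\|[\mathcal D[S^z],\mathcal L_0]\big\|_{1\to1}\le \frac{C\gamma_cN^2T^2}{N_t}.
$$

Here we used $\mathcal D[S^z]=-\frac12\mathrm{ad}_{S^z}^2$, and the fact that $\mathrm{ad}_{S^z}$ and $[\mathrm{ad}_{S^z},\mathcal L_0]$ both have norm $O(N)$. The stated parameters make the total error at most $\varepsilon$.

Finally, $K_0$ is an MPO of bond dimension $O(N)$, with one channel for each site and each $\nu$. Applying it and sweeping costs $O(N(N\chi)^3)$, which dominates the step. $\square$

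The samples are independent, $\hat\rho$ is positive, and no optimization is involved. At fixed $\gamma_c$ the bond dimension is $e^{O(T)}(N^3/\varepsilon^4)^{1/(1-\delta)}$. For closed chains of the form (2), which fall under case C, this also lowers the power of $N$ in [10] from five to any number above three, at a slight cost in the power of $\varepsilon$.

## 4 Results for the steady state

### 4.1 Long-ranged interactions

We say that the chain *relaxes rapidly* if

$$
\|\rho(t)-\rho_{\rm SS}\|_1\le (cN)^{c}\,e^{-t/t_0} \tag{7}
$$

with $c$ and $t_0$ independent of $N$. This is needed only for the chosen initial state.

**Corollary 1.** *Under (7), the algorithm samples an ensemble of MPS whose mean is within $\varepsilon$ of $\rho_{\rm SS}$ in trace norm. The cost is polynomial in $N$, $1/\varepsilon$ and $\gamma_c$.*

*Proof.* Use Theorem 2 with accuracy $\varepsilon/2$ and $T=t_0\log[2(cN)^c/\varepsilon]$. $\square$

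By Hoeffding's inequality, $O(\varepsilon^{-2})$ samples determine any given Pauli correlation function to error $O(\varepsilon)$ with high probability, whatever its order or range. Measurements of all $N$ spins can also be sampled to total variation error $\varepsilon$.

Without (7), one can still make the variational residual small in the trace norm. This is the norm advocated by Weimer [17] and set aside in [2] because of its cost.

**Corollary 2.** *With no assumption on relaxation, one can sample an ensemble of MPS whose mean obeys $\|\mathcal L\hat\rho\|_1\le\varepsilon$, at cost $\mathrm{poly}(N,\gamma_c)\,e^{O(1/\varepsilon)}$.*

*Proof.* The time average $\bar\rho$ over $[0,T]$ satisfies $\mathcal L\bar\rho=(\rho(T)-\rho(0))/T$. Take $T=4/\varepsilon$ and draw the final time uniformly from $[0,T]$. Apply Theorem 2 with accuracy $\varepsilon/[C(1+\gamma_c)N^2]$, where the denominator exceeds $2\|\mathcal L\|_{1\to1}$. $\square$

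A small residual implies closeness to $\rho_{\rm SS}$ only when the relaxation time is also controlled.

### 4.2 Dissipative Ising chain with local and collective dephasing

The models of [2] have

$$
H=\sum_{i<i'}J_{ii'}\sigma_i^z\sigma_{i'}^z+h\sum_i\sigma_i^x
$$

and jump operators $\sqrt{\gamma_-}\sigma_i^-$, $\sqrt{\gamma_z}\sigma_i^z$ and $\sqrt{\gamma_c}S^z$. Every instance simulated there falls under case B. Theorem 2 and Corollary 2 therefore apply to all of them, including $\alpha=2$.

Collective dephasing, the hardest example for VMPOMC, does not change the exponent $C$. It acts on each sample as a product unitary. The long-ranged correlations that it creates are carried by the distribution of samples and need not be stored in a single MPO.

The relaxation hypothesis can be verified in an explicit region. Put

$$
\bar J=\max_i\sum_{i'}|J_{ii'}|,\qquad\gamma_\perp=\tfrac12\gamma_-+2\gamma_z,\qquad\gamma_*=\min(\gamma_-,\gamma_\perp).
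$$

**Proposition 1.** *Suppose that, with a margin uniform in $N$,*

$$
2\bar J\,\min\{1,\,2|h|/\gamma_\perp\}<\gamma_* . \tag{8}
$$

*Then the steady state is unique and (7) holds uniformly in $\gamma_c$.*

Appendix E proves this by the oscillation-norm method [18]. In the region (8), Corollary 1 is unconditional. The region includes every field $h$ when $\bar J<\gamma_-/4$. For the nearest-neighbor parameters of [2], where $\bar J=\gamma_-=1$, it includes $|h|<1/16$ without local dephasing, and $h=1$ when $\gamma_z>7/4$.

## 5 Conclusions and perspectives

We have proved a cost bound $\mathrm{poly}(N/\varepsilon)e^{O(T)}$ for open power-law chains, with a positive output and error measured in trace norm. With spin decay it holds for all $\alpha>1$, the whole range in which the power law is summable. It also covers non-diagonal couplings and, in cases B and C, collective dephasing.

The guarantee has three limitations.

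- It is a worst-case bound of high polynomial degree. Its constant grows as $\alpha\to1$ and, for $\alpha\le2$, as the dissipation weakens. We make no claim about running times relative to VMPOMC at $N=100$.
- Closeness to the steady state requires (7). We have not proved this at every parameter value of [2], in particular not at $h=1$ without dephasing.
- Ising chains with collective dephasing and $1<\alpha\le3/2$ remain open. Our estimates in that range use higher time derivatives of block magnetizations, which collective white noise destroys.

The truncation inequality uses only property (4). It should therefore be useful wherever exact states can be shown to be compressible but truncated states are hard to analyze.

## Appendix A: Block decomposition of the interaction

Fix a cut. Let $b$ run over $1,2,4,\dots$, up to the first power of two that is at least $N$. Starting from the cut, divide each side into consecutive blocks of length $b$, the last of which may be shorter. These partitions are nested.

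Each block $I$ also carries a label $\nu$. Let $b_I$ be its nominal length and $d_I$ its distance from the other side. Put

$$
A_I=\sum_{i\in I}a_i^\nu,\qquad \ell_I=b_I+d_I .
$$

At each level, a bounded number of blocks have $d_I\in[rb,(r+1)b)$. Consequently,

$$
\sum_Ib_I\ell_I^{-z}\le C\sum_b b^{1-z}\sum_{r\ge1}r^{-z}\le C_z\qquad(z>1). \tag{A1}
$$

For blocks $I,I'$ on opposite sides with the same level and label, define

$$
J_{II'}=f_\nu\big(d(I,I')+b-1\big)-f_\nu\big(d(I^+,I'^+)+2b-1\big).
$$

Here $I^+$ is the parent of $I$, and the second term is omitted at the top level. Telescoping over levels shows that the long-range interaction across the cut is exactly $\sum_{I,I'}J_{II'}A_IA_{I'}$, with $I$ on the left and $I'$ on the right.

The two arguments of $f_\nu$ differ by at most $b$, and both are at least $(d(I,I')+b)/2$. Thus

$$
|J_{II'}|\le Cb\,\big(d(I,I')+b\big)^{-\alpha-1},
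$$

which also holds at the top level. Summing over partners gives, for a block on either side,

$$
\sum_{I'}|J_{II'}|\le\mu_I:=C\ell_I^{-\alpha}. \tag{A2}
$$

Call $I$ *far* if $\ell_I>R$, where the constant $R$ is fixed in Appendix C. In case C, no block is called far. By (A1), the remaining blocks satisfy

$$
\sum_{I\text{ not far}}\mu_Ib_I^2\le C_R . \tag{A3}
$$

In case C this follows by taking $z=\alpha-1$.

## Appendix B: Growth of the Schmidt sum

Suppose each far block has an estimate $\hat m_I\in[-b_I,b_I]$ that depends on time and on the past record. Set $\hat m_I=0$ for the other blocks, and define

$$
x_I=A_I-\hat m_I,\qquad U=\tfrac12\sum_{I\text{ far}}\mu_Ix_I^2 .
$$

For $\zeta\in\mathbb C$, let $\Psi_t^\zeta$ be the trajectories obtained by replacing $-\mathrm iH_{\rm eff}$ with $-\mathrm iH_{\rm eff}-\zeta U$. At fixed $N$ the operator $U$ is bounded, so the Dyson series shows that $\Psi^\zeta_t$ is entire in $\zeta$. Also $\Psi^0_t=\Psi_t$.

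**Lemma 2.** *If $\operatorname{Re}\zeta\ge1$, then $\|\Psi_t^\zeta\|_*\le e^{C_Rt}$.*

*Proof.* Fix the past record and consider a short interval of length $\tau$. The $O(\tau^2)$ terms below may depend on $N$ and $\zeta$, but not on the record.

As in [10], the Schmidt decomposition and the triangle inequality reduce the problem to a unit product vector $\phi=\phi_L\otimes\phi_R$. The family into which it evolves has squared $*$-norm

$$
\|(1+\tau\mathcal K)\phi\|_*^2+\tau\sum_j\|\Gamma_j\phi\|_*^2+O(\tau^2). \tag{B1}
$$

Here $\mathcal K$ is the time average of $-\mathrm iH_{\rm eff}-\zeta U$ along the continuation without jumps. The following estimates hold at each instant and survive this averaging.

The difference $A_IA_{I'}-x_Ix_{I'}$ is a sum of Hermitian operators, each acting on one side. We can therefore write $\mathcal K=\mathcal K_L+\mathcal K_R+\mathcal K_\times$. The last part consists of $-\mathrm i\sum J_{II'}x_Ix_{I'}$ and the boundedly many local terms that meet both sides. Expanding those terms in Pauli strings and using (A2) and (A3),

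$$
\|\mathcal K_\times\phi\|_*\le\sum_{I,I'}|J_{II'}|\,\|x_I\phi_L\|\,\|x_{I'}\phi_R\|+C\le\langle\phi|U|\phi\rangle+C_R .
$$

Up to $O(\tau^2)$, the vector $(1+\tau\mathcal K_L+\tau\mathcal K_R)\phi$ is the product $(1+\tau\mathcal K_L)\phi_L\otimes(1+\tau\mathcal K_R)\phi_R$. Hence

$$
\|(1+\tau\mathcal K)\phi\|_*\le1-\frac\tau2{\sum_j}'\|\Gamma_j\phi\|^2+\tau(1-\operatorname{Re}\zeta)\langle\phi|U|\phi\rangle+C_R\tau+O(\tau^2),
$$

where the prime selects jumps acting on one side.

For these jumps $\|\Gamma_j\phi\|_*=\|\Gamma_j\phi\|$, so they cancel in (B1). The other jumps contribute at most $C\tau$. Thus (B1) is at most $1+C_R\tau+O(\tau^2)$.

Iterate and let $\tau\to0$ at fixed $N$. Inserted rotations are product unitaries and do not change Schmidt values. $\square$

## Appendix C: Estimating block magnetizations from the record

This appendix concerns cases A and B. All sums over $I$ run over far blocks.

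**Lemma 3.** *For every $Z>0$ there are a constant $R$ and estimates $\hat m_I$ such that $\|\Psi_t^\zeta\|\le e^{Ct}$ whenever $|\zeta|\le Z$.*

In the proof, constants $C$ may depend on $Z$ but not on $R$.

### C.1 The estimates

Choose an integer $k\ge1$ with

$$
\alpha_k:=\frac{2k\alpha}{2k+1}>1,
$$

taking $k=1$ in case B. Fix $0<\beta<\alpha_k-1$ and put

$$
\kappa_I=\ell_I^{\alpha/(2k+1)},\qquad B_{I,r}=\kappa_I^{-r}(\mathcal L_0^\dagger)^rA_I\quad(0\le r\le k).
$$

Here $\mathcal L_0^\dagger$ is the Heisenberg-picture generator. We track $B_I=(B_{I,0},\dots,B_{I,k-1})$ by a vector $m_I\in\mathbb R^k$, using the high-gain observer of control theory [19].

Let $p_r=\binom k{r+1}$. Define the $k\times k$ matrix $\mathsf M$ by $(\mathsf Mm)_r=m_{r+1}-p_rm_0$, with $m_k=0$. Its characteristic polynomial is $(s+1)^k$. There is therefore a positive definite matrix $\mathsf P$ with

$$
\mathsf M\mathsf P+\mathsf P\mathsf M^{\top}=-1 . \tag{C1}
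$$

Start from $m_I(0)=\langle\psi_0|B_I|\psi_0\rangle$. Between jumps let $\dot m_I=\kappa_I\mathsf Mm_I$, and at jump $j$ let

$$
m_I\longmapsto m_I+\kappa_Iu_{Ij}\,p .
$$

Here $u_{Ij}=u_j^\nu$ if $j$ occurs in (3) for a site of $I$, and $u_{Ij}=0$ otherwise. Thus $\sum_ju_{Ij}\Gamma_j^\dagger\Gamma_j=A_I$.

Let $\hat m_I$ be the point of $[-b_I,b_I]$ nearest to $m_{I,0}$, and put $Y_I=B_I-m_I$. Since $\|A_I\|\le b_I$,

$$
x_I^2\le Y_{I,0}^2,\qquad x_I^2\le4b_I^2 . \tag{C2}
$$

### C.2 Operator estimates

On each site, choose a Pauli basis in which the local factor of $\psi_0$ is an eigenvector of one of the three matrices. For an operator $O$, let $|O|$ be the sum of the absolute values of its Pauli coefficients. Let $|O|_i$ be the same sum over strings acting on site $i$. The *weight* of $O$ is the largest support size among its strings.

A term of $\mathcal L_0^\dagger$ annihilates any string that it does not overlap. Otherwise it produces strings on the union of the two supports. So $\mathcal L_0^\dagger$ raises the weight by less than $n$, and for bounded weight,

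$$
|\mathcal L_0^\dagger O|\le C|O|,\qquad|\mathcal L_0^\dagger O|_i\le C\sum_{i'}\mathsf T_{ii'}|O|_{i'} . \tag{C3}
$$

Here $\mathsf T$ is the identity plus the matrix whose $(i,i')$ entry is the total norm of the terms acting on both sites. It is symmetric, with bounded row sums because $\alpha>1$. It is therefore bounded on $\ell^2$ and $\ell^\infty$.

Put $n_*=(k+1)n$. Let $Q$ be Hermitian of weight at most $n_*$, with $q_i:=|Q|_i\le1/(2n_*)$. Write $O[s]=e^{-sQ}Oe^{sQ}$ for $|s|\le\frac12$.

We have $|[Q,O]|\le2\sum_iq_i|O|_i$, and each commutator adds at most $n_*$ to the weight. For $O$ of weight at most $2n_*$, this gives $|\mathrm{ad}_Q^rO|\le(r+1)!\,|O|$. Summing the exponential series, and then integrating its derivative, yields

$$
\|O[s]\|\le4|O|,\qquad\|O[s]-O\|\le4\sum_iq_i|O|_i . \tag{C4}
$$

The second bound is for weight at most $n_*$.

We also need a concentration bound for product states, of the type studied in [20]:

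$$
\langle\psi_0|e^Q|\psi_0\rangle\le\exp\big(\langle\psi_0|Q|\psi_0\rangle+C\|q\|_2^2\big). \tag{C5}
$$

To prove it, let $\mathbb E_i$ be the partial expectation on site $i$. It does not increase any $|\cdot|_{i'}$. Write $Q=Q'+X$ with $Q'=\mathbb E_iQ$, so that $\mathbb E_iX=0$ and $|X|\le2q_i$. The Dyson series and (C4) give

$$
e^{-Q'/2}e^Qe^{-Q'/2}=1+\int_{-1/2}^{1/2}e^{-sQ'}Xe^{sQ'}ds+O(q_i^2).
$$

Since $Q'$ acts trivially on site $i$, the map $\mathbb E_i$ annihilates the integral. Hence $\mathbb E_ie^Q\le e^{Cq_i^2}e^{Q'}$. Iterating over the sites proves (C5).

### C.3 The generating function

For $\xi=(\xi_I)$ with $\xi_I\in\mathbb R^k$, define

$$
Q=\sum_I\xi_I\cdot B_I,\qquad F(\xi,t)=\int d\omega\,e^{-\xi\cdot m}\langle\Psi_t^\zeta|e^Q|\Psi_t^\zeta\rangle .
$$

Then $F>0$ and $F(0,t)=\|\Psi_t^\zeta\|^2$.

At fixed $N$ and bounded $t$, the vector $m$ grows at most linearly with the number $r$ of jumps. Records with $r$ jumps have total weight $O(\mathrm{const}^r/r!)$. This justifies the differentiations below. In case B, $Q$ commutes with $S^z$, so inserted rotations leave $F$ unchanged.

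We restrict $\xi$ to the product of ellipsoids

$$
\Xi=\{\xi:\ \xi_I^\top\mathsf P\xi_I\le(\kappa_I\ell_I^\beta)^{-2}\text{ for all }I\}
$$

and set

$$
g_I=b_I\kappa_I\ell_I^\beta,\qquad W(\xi)=\sum_Ig_I\,\xi_I^\top\mathsf P\xi_I,\qquad D_I=g_I\kappa_I|\xi_I|^2 .
$$

Our aim is to show $F\le e^{Ct+W}$ on $\Xi$.

Let

$$
w_i=\sum_{I\ni i}|\xi_I|,\qquad v_i=\sum_{I\ni i}\kappa_I|\xi_I|,\qquad\eta=\max_i\sum_{I\ni i}\ell_I^{-\beta}.
$$

Since $\eta\le C\sum_b\max(b,R)^{-\beta}$, it tends to zero as $R\to\infty$, uniformly in $N$.

We can write $Q=\sum_r(\mathcal L_0^\dagger)^r\sum_I\kappa_I^{-r}\xi_{I,r}A_I$. By (C3), the $\ell^2$ and $\ell^\infty$ norms of $q$ are then at most $C$ times those of $w$, and $w\le v$. The Cauchy–Schwarz inequality gives, on $\Xi$,

$$
\|q\|_\infty+\|v\|_\infty\le C\eta,\qquad\|q\|_2^2+\|v\|_2^2\le C\eta\sum_ID_I,\qquad\|q\|_2^2\le C\eta W . \tag{C6}
$$

For large $R$, the estimates of Sec. C.2 therefore apply. Equation (C5) then gives

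$$
F(\xi,0)\le e^{W(\xi)} . \tag{C7}
$$

### C.4 A differential inequality

For a record-dependent operator $O$, define the normalized positive functional

$$
\langle O\rangle=F^{-1}\int d\omega\,e^{-\xi\cdot m}\langle\Psi_t^\zeta|e^{Q/2}Oe^{Q/2}|\Psi_t^\zeta\rangle .
$$

Write $\bar O=\int_{-1/2}^{1/2}O[s]\,ds$, so that $\nabla_I\log F=\langle\bar Y_I\rangle$.

A jump $j$ at site $i$ changes $\xi\cdot m$ by $\theta_j=\sum_I\kappa_Iu_{Ij}\,\xi_I\cdot p$, where $|\theta_j|\le Cv_i$. Differentiating $F$ gives $\partial_t\log F=\langle e^{-Q/2}Ge^{-Q/2}\rangle$, with

$$
G=\mathcal L_0^\dagger(e^Q)+\sum_j(e^{-\theta_j}-1)\Gamma_j^\dagger e^Q\Gamma_j-\sum_I\kappa_I(\xi_I\cdot\mathsf Mm_I)e^Q-\big(\zeta^* Ue^Q+\zeta e^QU\big). \tag{C8}
$$

We estimate the four terms after multiplication by $e^{-Q/2}$ on both sides.

*The first term.* The product rule

$$
\mathcal L_0^\dagger(OO')=(\mathcal L_0^\dagger O)O'+O\,\mathcal L_0^\dagger O'+\sum_j[\Gamma_j^\dagger,O][O',\Gamma_j],
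$$

applied to powers of $Q$, gives

$$
\mathcal L_0^\dagger(e^Q)=\int_0^1e^{sQ}(\mathcal L_0^\dagger Q)e^{(1-s)Q}ds+\sum_j\int e^{s_0Q}[\Gamma_j^\dagger,Q]e^{s_1Q}[Q,\Gamma_j]e^{s_2Q}.
$$

The last integral is over nonnegative $s_0,s_1,s_2$ with sum one. Each commutator has Pauli norm at most $C\sum_{i\in\operatorname{supp}\Gamma_j}q_i$. By (C4), the first term contributes

$$
\overline{\mathcal L_0^\dagger Q}+O(\|q\|_2^2).
$$

*The second and third terms.* By (C4) and (3), the second term contributes

$$
\sum_j(e^{-\theta_j}-1)\,\Gamma_j^\dagger[\tfrac12]\,\Gamma_j[-\tfrac12]=-\sum_I\kappa_I(\xi_I\cdot p)\bar A_I+O(\|v\|_2^2+\|q\|_2^2).
$$

Now use $\mathcal L_0^\dagger B_{I,r}=\kappa_IB_{I,r+1}$ and the definition of $\mathsf M$. Apart from the stated errors, the first three terms add up to

$$
\sum_I\kappa_I\big(\xi_I\cdot\mathsf M\bar Y_I+\xi_{I,k-1}\bar B_{I,k}\big).
$$

Equations (C3) and (C4) give $\|\bar B_{I,k}\|\le Cb_I\kappa_I^{-k}$.

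*The fourth term.* Both $x_I[s]-x_I$ and $Y_{I,0}[s]-Y_{I,0}$ equal $A_I[s]-A_I$. Their norm is at most $\varrho_I:=C\sum_{i\in I}q_i$. By Cauchy–Schwarz, the fourth term contributes at most

$$
|\zeta|\sum_I\mu_I\big|\langle x_I[\tfrac12]^2\rangle\big|\le2Z\sum_I\mu_I\big(\langle x_I^2\rangle+\varrho_I^2\big).
$$

Let $\partial_I$ denote differentiation in $\xi_{I,0}$. By Duhamel's formula, $\partial_I^2F/F$ is an average of $\langle Y_{I,0}[s]Y_{I,0}[s']\rangle$ over $|s|,|s'|\le\frac12$. Hence

$$
\frac{\partial_I^2F}F\ge\langle Y_{I,0}^2\rangle-2\varrho_I\langle Y_{I,0}^2\rangle^{1/2}-\varrho_I^2\ge\tfrac12\langle Y_{I,0}^2\rangle-3\varrho_I^2 .
$$

With (C2), this yields

$$
\langle x_I^2\rangle\le2\min\{2b_I^2,\ \partial_I^2F/F\}+6\varrho_I^2 .
$$

Moreover, $\sum_I\mu_I\varrho_I^2\le C\sum_iq_i^2\sum_{I\ni i}\mu_Ib_I\le C\|q\|_2^2$.

Collecting all terms and using (C6), we obtain on $\Xi$

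$$
\partial_t\log F\le\sum_I\Big[\kappa_I(\mathsf M^\top\xi_I)\cdot\nabla_I\log F+C\eta D_I+Cb_I\kappa_I^{1-k}|\xi_I|+4Z\mu_I\min\Big\{2b_I^2,\frac{\partial_I^2F}F\Big\}\Big]. \tag{C9}
$$

### C.5 The maximum principle

Let $\Omega(t)=\max_{\xi\in\Xi}(\log F-W)$. It is locally Lipschitz, and for almost every $t$ its derivative equals $\partial_t\log F$ at a maximizer $\xi$. We evaluate (C9) there.

By (C1), the flow $e^{s\mathsf M^\top}\xi_I$ stays in its ellipsoid for $s\ge0$. Maximality therefore gives

$$
\kappa_I(\mathsf M^\top\xi_I)\cdot\nabla_I\log F\le\kappa_I(\mathsf M^\top\xi_I)\cdot\nabla_IW=-D_I .
$$

The third term of (C9) satisfies

$$
Cb_I\kappa_I^{1-k}|\xi_I|\le\tfrac14D_I+Cb_I\kappa_I^{-2k}.
$$

For the last term there are two possibilities.

- If $\xi_I$ is in the interior of its ellipsoid, then $\partial_I\log F=\partial_IW$ and $\partial_I^2\log F\le\partial_I^2W$. Thus $\partial_I^2F/F\le Cg_I+Cg_I^2|\xi_I|^2=Cg_I+Cb_I\ell_I^\beta D_I$.
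- If $\xi_I$ is on the boundary, then $D_I\ge b_I\ell_I^{-\beta}/C$. Thus $2b_I^2\le Cb_I\ell_I^\beta D_I$.

We have $\mu_Ib_I\ell_I^\beta\le CR^{1-\alpha+\beta}$, with a negative exponent. In both cases the last term is at most $C\mu_Ig_I+CR^{1-\alpha+\beta}D_I$. Altogether,

$$
\dot\Omega\le\Big(-\tfrac34+C\eta+CR^{1-\alpha+\beta}\Big)\sum_ID_I+C\sum_Ib_I\ell_I^{\beta-\alpha_k}.
$$

Choose $R$, independently of $N$, so large that the bracket is negative and (C7) holds. The last sum is bounded by (A1), because $\alpha_k-\beta>1$. Since $\Omega(0)\le0$, we conclude that

$$
\|\Psi_t^\zeta\|^2=F(0,t)\le e^{\Omega(t)}\le e^{Ct}.
$$

This proves Lemma 3. $\square$

## Appendix D: Proof of Theorem 1

In case C we have $U=0$. Lemma 2 then gives $\|\Psi_t\|_*\le e^{Ct}$, which implies (4).

In cases A and B, consider the half-disk $\{\operatorname{Re}\zeta\le1,\ |\zeta-1|\le Z-1\}$. The harmonic measure $\delta'$ of its circular arc, seen from $\zeta=0$, tends to zero as $Z\to\infty$. Fix $Z>2$ with $\delta'\le\delta$, and take $R$ and the estimates from Lemma 3.

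The function $\zeta\mapsto\langle E,\Psi_t^\zeta\rangle$ is entire. On the diameter its modulus is at most $e^{Ct}\|E\|_{\rm op}$, by Lemma 2. On the arc it is at most $e^{Ct}\|E\|$, by Lemma 3.

The two-constants theorem [21] bounds its modulus at $0$ by the geometric mean of these bounds, with weights $1-\delta'$ and $\delta'$. Since $\|E\|_{\rm op}\le\|E\|$, this proves (4). $\square$

## Appendix E: Relaxation of the Ising chain

Let $O$ be a Hermitian observable evolving under $\mathcal L^\dagger$. At site $i$, write $O=1\otimes O_0+\sum_{a=x,y,z}\sigma^a\otimes O_a$, and define

$$
P_iO=O-1\otimes O_0,\qquad\Pi_iO=\tfrac12(O-\sigma_i^zO\sigma_i^z).
$$

Put $r_i=\|P_iO\|$ and $c_i=\|\Pi_iO\|=\frac12\|[\sigma_i^z,O]\|$. Both $c_i$ and $\|O_z\|$ are at most $r_i$. Below, dots denote upper right derivatives, and we use that adjoint Lindbladians generate contractions in operator norm.

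The map $\Pi_i$ commutes with every term of $\mathcal L^\dagger$ except the field at $i$. The one-spin dissipators at $i$ multiply $\Pi_iO$ by $-\gamma_\perp$. The field contributes $\mathrm ih[\sigma^x,\sigma^z]\otimes O_z$. Therefore

$$
\dot c_i\le-\gamma_\perp c_i+2|h|r_i .
$$

The map $P_i$ commutes with the fields, with collective dephasing and with all terms not acting on $i$. The one-spin dissipators at $i$ contribute

$$
-\tfrac12(\gamma_-+\gamma_\perp)P_iO+\tfrac12(\gamma_\perp-\gamma_-)\,\sigma_i^z(P_iO)\sigma_i^z,
$$

which contracts at rate at least $\gamma_*$.

For the interactions, let $X=\sum_{i'}J_{ii'}\sigma_{i'}^z$. Then

$$
P_i[\sigma_i^zX,O]-[\sigma_i^zX,P_iO]=[X,\ \sigma^z\otimes O_0-1\otimes O_z].
$$

The second argument on the right is block diagonal at $i$. Its blocks are the diagonal blocks of $O$, up to sign and order. The commutator thus has norm at most $\|[X,O]\|$, and

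$$
\dot r_i\le-\gamma_*r_i+2\sum_{i'}|J_{ii'}|c_{i'} .
$$

The sums $r=\sum_ir_i$ and $c=\sum_ic_i$ obey

$$
\dot r\le-\gamma_*r+2\bar Jc,\qquad\dot c\le-\gamma_\perp c+2|h|r,\qquad c\le r .
$$

They decay exponentially if $2\bar J<\gamma_*$ or $4\bar J|h|<\gamma_*\gamma_\perp$, which is condition (8).

Initially $r\le2N\|O\|$. Tracing out one site at a time gives $\|O-2^{-N}\operatorname{tr}O\|\le r$. By duality,

$$
\|e^{t\mathcal L}(\rho-\rho')\|_1\le CNe^{-t/t_0}
$$

for all states $\rho,\rho'$, with $t_0$ independent of $N$ and $\gamma_c$. This proves Proposition 1. $\square$
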